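\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,palatino}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\eps{\varepsilon}
\def\th{\vartheta}
\def\dist{\operatorname{dist}}
\def\HH{\mathcal H}

\begin{document}

\title{Motion by mean curvature of hypersurfaces\\ with a two--dimensional orbit space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove the multiplicity--one conjecture, in every dimension, for the mean curvature flow of closed embedded hypersurfaces of $\R^{n+1}$ invariant under a group of rotations with orbits of codimension two. We describe the tangent flows and show that, if $n\le6$, the mean curvature of such a flow blows up at the first singular time.
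\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the motion by mean curvature of closed embedded hypersurfaces $M_t\subset\R^{n+1}$, $n\ge2$, invariant under a compact connected group $G\subset SO(n+1)$ of {\em cohomogeneity two}, that is, with principal orbits of codimension two. The basic examples are the hypersurfaces of revolution and those invariant under $SO(p)\times SO(q)$. Such a hypersurface is determined by a profile curve in a planar sector. This curve moves by curvature plus a drift, which is unbounded near the sides of the sector. We denote by $S$ the union of the non--principal orbits, which are the ones lying over these sides.

Closed embedded plane curves shrink to round points~\cite{GH,Gr}. Hamilton~\cite{Ha} and Huisken~\cite{Hu2} reproved this by means of scaling invariant quantities which prevent two portions of the curve from approaching each other.

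In higher dimensions, the monotonicity formula of Huisken~\cite{Hu1} shows that singularities are modelled on self--similarly shrinking flows, but it allows several sheets to converge to the same limit. The {\em multiplicity--one conjecture} of Ilmanen~\cite{Il} asserts that this does not happen for embedded flows. It holds for mean convex flows, by the work of White~\cite{Wh1} (see also~\cite{An}). For surfaces in $\R^3$ it was proved by Bamler and Kleiner~\cite{BK}, after partial results of Li and Wang~\cite{LW}, and a second proof, based on a monotone quantity, recently appeared in~\cite{Mul}. For $n\ge3$ it is open in general; see~\cite{HW} for flows with bounded total curvature.

Cohomogeneity two is the setting of many of the known singularities: the shrinking doughnuts of Angenent~\cite{Ang3}, the conical singularities of Vel\'azquez~\cite{Ve}, the singularities with bounded mean curvature of Stolarski~\cite{St}, and the recent example of Diederen~\cite{Di}. Hypersurfaces of revolution whose profile is a graph over the axis were analyzed by Altschuler, Angenent and Giga~\cite{AAG}. For an arbitrary profile and $n\ge3$ we know of no earlier proof of the conjecture, even for hypersurfaces of revolution.

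Our method comes from the theory of planar networks. Mantegazza, Novaga and Pluda~\cite{MNP}, extending~\cite{Ha,Hu2,MNT}, obtain multiplicity one for networks with two triple junctions from an ``embeddedness measure''. This is the infimum of a scaling invariant function of two points, and it increases whenever it is small because the arc joining the two points must turn by a definite angle. In Section~\ref{quantity} we construct a measure of this kind for profile curves. The turning of the arc can only be exploited away from the sides of the sector, where the drift is under control. When the two points are joined by no short arc, we compare their distance with a regularized distance from $S$, chosen to be a strict subsolution of the heat equation along every invariant flow.

Our main result is the following theorem. The two propositions after it describe the singularities.

\begin{teo}\label{main}
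Let $G\subset SO(n+1)$ be compact, connected and of cohomogeneity two. Let $M_t$ be the mean curvature flow of a smooth, closed, embedded, $G$--invariant hypersurface in its maximal time interval $[0,T)$.
\begin{enumerate}
\item There is $c>0$ such that, for every $t\in[0,T)$ and $x\in M_t\setminus S$, the two open balls of radius
$$c\min\bigl\{\dist(x,S),\sqrt{T-t}\,\bigr\}$$
tangent to $M_t$ at $x$ do not meet $M_t$.
\item Let $x_j\in\R^{n+1}$, $\lambda_j\to\infty$, and let $t_j\in(0,T]$ be bounded away from zero. Set
$$M^j_t=\lambda_j\bigl(M_{t_j+t/\lambda_j^2}-x_j\bigr),\qquad S^j=\lambda_j(S-x_j),\qquad T_j=\lambda_j^2(T-t_j).$$
Along a subsequence, $T_j\to T_\infty\in[0,+\infty]$, the sets $S^j$ converge locally to a closed $\HH^n$--null set $S^\infty$, and the flows $M^j_t$ converge locally smoothly in $(\R^{n+1}\setminus S^\infty)\times(-\infty,T_\infty)$, with multiplicity one, to a (possibly empty) smooth embedded flow $N_t$. For every $t<T_\infty$, the area measures of $M^j_t$ converge to that of $N_t$ on the whole of $\R^{n+1}$.
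\end{enumerate}
In particular, every limit flow, and hence every tangent flow, has multiplicity one.
\end{teo}

The integers $g$ and $m$ and the minimal cone $\mathbf C$ in the next statement are defined in Section~\ref{setting}. The case $g=1$ is that of hypersurfaces of revolution.

\begin{prop}\label{tangent}
Let $M_t$ be as in Theorem~\ref{main}, let $x_0$ be a singular point at time $T$, and let $\Sigma$ be the shrinker generating a tangent flow at $(x_0,T)$.
\begin{enumerate}
\item If $x_0\notin S$, then $\Sigma$ is a round cylinder $\SS^1\times\R^{n-1}$.
\item If $x_0\in S$, and $x_0\ne0$ or $g=1$, then $\Sigma=\Sigma'\times\R^{n-1-m}$. Here $\Sigma'\subset\R^{m+2}$ is a round sphere, a round cylinder $\SS^m\times\R$, or an embedded doughnut of revolution.
\item If $x_0=0$ and $g\ge2$, then $\Sigma$ is $G$--invariant, and it is smooth and embedded away from the origin. If it contains the origin, its tangent cone there is $\mathbf C$.
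\end{enumerate}
\end{prop}

The {\em extension problem} asks whether the mean curvature must blow up at the first singular time. The answer is positive for $n=2$~\cite{LW}. It is negative for $n\ge7$, by examples of cohomogeneity two~\cite{St,Liu}. We settle the remaining dimensions within this class.

\begin{prop}\label{meancurv}
Let $M_t$ be as in Theorem~\ref{main}. If $n\le6$, or if $g=1$, then $\sup_{t<T}\max_{M_t}|H|=+\infty$.
\end{prop}

The symmetry is essential to our proofs, and we make no claim about either problem for general hypersurfaces.

The paper is organized as follows. In Section~\ref{setting} we reduce the flow to an evolution of plane curves. Section~\ref{prelim} contains the construction of the regularized distance and the known results that we need. In Section~\ref{quantity} we bound the embeddedness measure from below. In Section~\ref{sing} we derive a curvature estimate and prove Theorem~\ref{main} and Proposition~\ref{tangent}. Section~\ref{cases} treats some explicit cases and contains the proof of Proposition~\ref{meancurv}.

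\section{Invariant hypersurfaces and their mean curvature flow}\label{setting}

We recall the structure of an action of cohomogeneity two (see~\cite{HL,Mu}). There are an integer $g\in\{1,2,3,4,6\}$ and a plane through the origin, meeting all the orbits orthogonally, which contains a sector $\Omega=\{0<\th<\pi/g\}$ (in polar coordinates) with the following properties.
\begin{itemize}
\item Every orbit meets $\overline\Omega$ exactly once. The resulting projection $P:\R^{n+1}\to\overline\Omega$ is $1$--Lipschitz and
\begin{equation}\label{subm}
\dist(z,Gq)=|P(z)-q|\qquad\text{for } z\in\R^{n+1},\ q\in\overline\Omega.
\end{equation}
\item The set $S=P^{-1}(\partial\Omega)$ is the cone over two compact submanifolds of $\SS^n$ of dimension at most $n-2$.
\item The volume of the orbit through $x\in\Omega$ is a constant multiple of
$$v(x)=\prod_{j=0}^{g-1}\ell_j(x)^{m_j},\qquad \ell_j(x)=|x|\sin(\th+j\pi/g).$$
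The $m_j\ge1$ are integers with sum $n-1$, and $m_{j+2}=m_j$ (indices modulo $g$).
\item Let $x\in S\setminus\{0\}$ lie over the side $\{\ell_j=0\}$ and set $m=m_j$. The orbit of $x$ has dimension $n-1-m$ and normal space $\R x\oplus\R^{m+1}$. The isotropy group of $x$ is transitive on the unit sphere of $\R^{m+1}$.
\end{itemize}
When $g=1$, the sector is a half--plane, $S$ is the axis of revolution and $m=n-1$. The last property then holds at the origin too, with the axis in place of $\R x$. The group $SO(p)\times SO(q)$, with $p,q\ge2$, has $g=2$, $m_0=p-1$, $m_1=q-1$.

By the second property, there is a constant $C$ such that, for $0<\eta\le a$,
\begin{equation}\label{cover}
\text{the part of $S$ in any ball of radius $a$ is covered by $C(a/\eta)^{n-1}$ balls of radius $\eta$.}
\end{equation}
This statement is unchanged if $S$ is translated or dilated.

We set $h=\dist(\cdot,\partial\Omega)$ and $\varphi=\log v$. The linear functions $\ell_j$ have unit gradient and satisfy $\ell_j\ge h$ in $\Omega$. Hence $\varphi$ is concave and, for every unit vector $\tau$,
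\begin{equation}\label{phi}
|\nabla\varphi|\le\frac{n-1}{h},\qquad 0\le -D^2\varphi(\tau,\tau)\le\frac{n-1}{h^2}.
\end{equation}
Write $v=|x|^{n-1}\widehat v(\th)$ and $b=(\log\widehat v)'$. Since $\widehat v$ is a multiple of $\sin^{m_0}(g\th/2)\cos^{m_{g-1}}(g\th/2)$, the function $b$ has a single zero $\th_*$, and
\begin{equation}\label{bprime}
b'(\th_*)=-g(n-1).
\end{equation}
The cone $\mathbf C$ generated by the ray $\{\th=\th_*\}$ is the only minimal cone generated by a ray of $\Omega$.

The {\em profile} of an invariant hypersurface $M$ is the curve $\Gamma=M\cap\Omega$. We denote its arclength by $s$, its unit tangent and normal by $\tau$ and $\nu$, and its curvature vector by $\underline k=k\nu$. The vector $\nu$ is normal to $M$, and $k$ is a principal curvature of $M$. The area of $M$ is a multiple of $\int_\Gamma v\,ds$. Therefore $M_t$ moves by mean curvature outside $S$ exactly when its profile satisfies, up to tangential motions,
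\begin{equation}\label{flow}
\partial_t\gamma=\underline k-\nabla\varphi(\gamma).
\end{equation}

Our estimates do not depend on what happens on $S$, so we work in the following class.

\begin{dfnz}\label{adm}
A family of $G$--invariant sets $M_t$, with $t\in[0,T)$ and $T<+\infty$, contained in a fixed ball, is an {\em admissible flow} if
\begin{enumerate}
\item for some $t_0>0$, it is a smooth mean curvature flow of closed embedded hypersurfaces in $[0,t_0]$;
\item $M_t\setminus S$ is a smooth, properly embedded mean curvature flow in $\R^{n+1}\setminus S$ for $t\in[0,T)$.
\end{enumerate}
\end{dfnz}

The flow in Theorem~\ref{main} is admissible, by uniqueness and the maximum principle.

\section{Preliminary results}\label{prelim}

\subsection{Geometric properties of the flow}

Let $\Box=\partial_t-\partial_s^2$, where $\partial_t$ follows the velocity~\eqref{flow}. For a smooth function $f$ on $\Omega$ we have
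\begin{equation}\label{boxf}
\Box f(\gamma)=-D^2f(\tau,\tau)-\langle\nabla\varphi\,\vert\,\nabla f\rangle .
\end{equation}
If the end--points of an arc of $\Gamma_t$ move with the velocity~\eqref{flow}, its length $L$ satisfies
\begin{equation}\label{length}
\partial_tL=\int\bigl\langle\tau\,\vert\,\partial_s(\underline k-\nabla\varphi)\bigr\rangle\,ds
=-\int k^2\,ds-\int D^2\varphi(\tau,\tau)\,ds.
\end{equation}

\subsection{A regularized distance from the boundary}

For $g=1$ the function $\rho=h$ has all the properties in the next lemma. For $g\ge2$, $h$ has a concave ridge, which must be removed. This is possible because every $m_j$ is at least one, so that $S$ has codimension at least two. The same fact lies behind the logarithmic estimates near necks in~\cite{LW,BK}.

\begin{lemma}\label{gauge}
There are a smooth, positively $1$--homogeneous function $\rho:\Omega\to(0,+\infty)$ and constants $c_0,C_0>0$, depending only on $G$, such that for every unit vector $\tau$
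$$|\nabla\rho|\le1,\qquad c_0h\le\rho\le h,\qquad
\frac{c_0}{\rho}\le D^2\rho(\tau,\tau)+\langle\nabla\varphi\,\vert\,\nabla\rho\rangle\le\frac{C_0}{\rho}.$$
\end{lemma}

\begin{proof}
Let $a=\pi/g$. We look for $\rho=|x|f(\th)$, with $f$ smooth on $[0,a]$ and comparable to $\min\{\th,a-\th\}$. After multiplying $f$ by a small constant, all the inequalities except the lower bound in the last formula then hold, by homogeneity and~\eqref{phi}.

If $\mu\in[0,1]$ is the square of the angular component of $\tau$, then
$$D^2\rho(\tau,\tau)+\langle\nabla\varphi\,\vert\,\nabla\rho\rangle=\frac{(1-\mu)Q_1+\mu Q_2}{|x|},$$
where $Q_1=bf'+(n-1)f$ and $Q_2=f''+bf'+nf$. So it suffices to obtain $Q_1,Q_2\ge c/f$ for some $c>0$.

As $m_0,m_{g-1}\ge1$, there is $B>0$ such that both $b(\th)$ and $-b(a-\th)$ are at least $1/\th-B$ on $(0,a/3]$. Fix $\th_0=\min\{a/3,1/(2B)\}$ and a smooth function $\zeta:[0,+\infty)\to[0,1]$, equal to one on $[0,\th_0/2]$ and to zero on $[\th_0,+\infty)$. For $\kappa>0$ define
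$$F(\th)=\frac1{N}\int_0^\th\frac{\zeta(y)e^{By}}{y+\kappa}\,dy,\qquad f(\th)=F(\th)F(a-\th),$$
where $N=N(\kappa)$ is chosen so that $F=1$ on $[\th_0,+\infty)$. On $(0,\th_0]$ we have $f=F$ and $F'\ge0$, hence $bF'\ge F'/(2\th)$ and
$$F''+bF'\ge F''+\Bigl(\frac1\th-B\Bigr)F'
=\frac{e^{B\th}}{N}\Bigl(\frac{\zeta'}{\th+\kappa}+\frac{\kappa\,\zeta}{\th(\th+\kappa)^2}\Bigr).$$
As $\kappa\to0$, we have $N\to+\infty$ and $F\to1$ uniformly on $[\th_0/2,\th_0]$, which contains the support of $\zeta'$. We fix $\kappa$ so small that the term containing $\zeta'$ is at least $-F$. Then
$$Q_1,\,Q_2\ge(n-1)f+c'\zeta/\th\qquad\text{on }(0,\th_0]$$
for some $c'>0$, and the right--hand side is at least $c/f$. The interval $[a-\th_0,a)$ is treated in the same way. On $[\th_0,a-\th_0]$ we have $f=1$, so $Q_1,Q_2\ge n-1$.
\end{proof}

\subsection{Huisken's monotonicity formula and shrinkers}\label{shr}

A point $x_0$ is {\em singular} at time $T$ if the curvature of $M_t$ is unbounded in each of its neighborhoods as $t\to T$. At least one singular point exists. A {\em tangent flow} at $(x_0,T)$ is a limit, as Brakke flows, of the rescalings in Theorem~\ref{main} with $x_j=x_0$ and $t_j=T$. We use the following results.
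\begin{itemize}
\item A tangent flow at a singular point has the form $\sqrt{-t}\,\Sigma$, where $\Sigma$ is a nonzero integral varifold satisfying the {\em shrinkers equation} $\underline H+x^\perp/2=0$~\cite{Hu1,Il}. Moreover, $\Sigma$ is not a hyperplane of multiplicity one~\cite{Wh2}.
\item A complete plane curve satisfying the shrinkers equation is a line through the origin or is bounded. The only properly embedded ones are these lines and a round circle~\cite{AL}.
\item A connected, complete, embedded shrinker of revolution is a hyperplane, a round sphere, a round cylinder, or an embedded doughnut $\SS^1\times\SS^m$~\cite{KM}.
\end{itemize}
Two of the embedded curves in the second item always intersect. So do two of the hypersurfaces in the third item, if they have the same axis. This is clear when both are noncompact. If one is compact and they were disjoint, the distance between the two flows would be nondecreasing, whereas both flows reach the origin at $t=0$.

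The next lemma is a standard consequence of the monotonicity formula.

\begin{lemma}\label{ancient}
Let $\sigma_t$, $t\le0$, be a smooth curve shortening flow of complete, connected, noncompact plane curves with bounded curvature. Suppose that, for some $c>0$, every chord of $\sigma_t$ is at least $c$ times as long as the corresponding arc. Then $\sigma_t$ is a static line.
\end{lemma}

\begin{proof}
Assume that $0\in\sigma_0$ and set $\Theta(t)=\int_{\sigma_t}(-4\pi t)^{-1/2}e^{|x|^2/4t}\,ds$. The length of $\sigma_t$ in any disk of radius $a$ is at most $2a/c$, so $\Theta$ is bounded. It is nonincreasing by the monotonicity formula, and it tends to one as $t\to0$. Hence there are times $t_i\to-\infty$ such that the curves $\sigma_{t_i}/\sqrt{-t_i}$ satisfy
$$\int|\underline k+x^\perp/2|^2e^{-|x|^2/4}\,ds\to0.$$
Since $\Theta\ge1$, these curves meet a fixed disk. We parametrize them by arclength on $\R$, starting in this disk. A subsequence converges in $C^1_{\rm loc}$ to a solution of the shrinkers equation with the same bound on chords. The limit is unbounded, hence it is a line through the origin, traversed once. Thus $\Theta(t_i)\to1$ and $\Theta\equiv1$. It follows that every $\sigma_t/\sqrt{-t}$ is an unbounded shrinker, that is, a line.
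\end{proof}

\section{A geometric quantity for profile curves}\label{quantity}

Throughout this section $\Gamma_t$ is the profile of an admissible flow. For two distinct points $p,q\in\Gamma_t$ we set
$$d=|p-q|,\qquad R=\frac{\rho(p)+\rho(q)}2 .$$
There are at most two embedded arcs of $\Gamma_t$ with end--points $p$ and $q$; we call $L_i$ their lengths. Fix a smooth nonincreasing function $\omega:(0,+\infty)\to[0,+\infty)$ such that $\omega(y)\le1/y$, with equality for $y\le1/2$, and $\omega(y)=0$ for $y\ge1$. Given $\delta\in(0,1]$, we define
$$u_i=\omega(L_i/R),\qquad W=1+\delta\sum_iu_i,\qquad \Phi_t(p,q)=\frac{d\,W}{R},$$
and the {\em embeddedness measure}
$$E(t)=\inf_{p\ne q}\Phi_t(p,q).$$
This quantity is invariant under dilations about the origin. If $p$ and $q$ are joined by no short arc, then $\Phi_t=d/R$. Each short arc adds $\delta d/L_i$, a multiple of the ratio studied by Huisken~\cite{Hu2}. Smoothly saturated versions of that ratio were used by Andrews and Bryan~\cite{AB}.

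Since $\rho$ is $1$--Lipschitz, on an arc of length $L$ joining $p$ and $q$ we have
\begin{equation}\label{onarc}
h\ge\rho\ge R-L/2.
\end{equation}
The arcs contributing to $W$ therefore stay away from $\partial\Omega$, and $W$ is a smooth function of $(p,q,t)$ for $p\ne q$.

\begin{lemma}\label{initial}
We have $E(0)>0$.
\end{lemma}

\begin{proof}
There is $r_0>0$ such that two points of $M_0$ at distance $d\le r_0$ are joined in $M_0$ by a path of length at most $2d$. Suppose that $d\le r_0$ and $\Phi_0(p,q)\le1/4$. Then $d\le R/4$ and $h(p)\ge R-d/2>2d$, so this path avoids $S$. Its projection contains an arc of $\Gamma_0$ from $p$ to $q$ of length $L\le2d\le R/2$. Hence $\Phi_0(p,q)\ge\delta d/L\ge\delta/2$. If instead $d>r_0$, then $\Phi_0(p,q)\ge r_0/\sup_{\Gamma_0}\rho$.
\end{proof}

\begin{teo}\label{Ebound}
There are constants $\delta\in(0,1]$ and $\eps_0>0$, depending only on $G$, such that along every admissible flow
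$$E(t)\ge\min\{E(0),\eps_0\}\qquad\text{for all }t\in[0,T).$$
\end{teo}

The proof rests on the following lemma and proposition. In both, we move $p$ and $q$ simultaneously along $\Gamma_t$ with unit speed, each in a chosen direction, and a prime denotes the derivative of this variation. In time, we move both points with the velocity~\eqref{flow}. For a function $Z$ of the pair we write $\Box Z=\partial_tZ-Z''$.

We always have $|R'|\le1$. If $d\le R$, then $\rho(p),\rho(q)\ge R/2$, and~\eqref{boxf} and Lemma~\ref{gauge} give
\begin{equation}\label{boxR}
-\frac{2C_0}{R}\le\Box R\le-\frac{c_0}{R}.
\end{equation}

\begin{lemma}\label{arc}
Let $d\le R$, let $L$ be the length of an arc joining $p$ and $q$, and let $u=\omega(L/R)$. If $L<R/2$, assume that $d\le L/20$. Then
$$\Box u-\frac{2|u'|}{R}\ge\frac{u^3/2-C_1}{R^2},$$
where $C_1>0$ depends only on $G$.
\end{lemma}

\begin{proof}
If $L>R$, then $u$ vanishes near the pair, so assume $L\le R$. We have $L'\in\{0,\pm2\}$ and $L''=0$. By~\eqref{phi}, \eqref{length} and~\eqref{onarc},
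\begin{equation}\label{Lt}
\partial_tL\le-\int k^2\,ds+4(n-1)\frac{L}{R^2}.
\end{equation}

Suppose first that $L\ge R/2$ and put $y=L/R$. Then $|y'|\le C/R$, and by~\eqref{boxR} and~\eqref{Lt}
$$\Box y=\frac{\partial_tL}{R}-\frac{L\,\Box R}{R^2}+\frac{2L'R'}{R^2}-\frac{2L(R')^2}{R^3}\le\frac{C}{R^2}.$$
As $\omega$ is nonincreasing, $\Box u=\omega_y\Box y-\omega_{yy}(y')^2\ge-C/R^2$. Since $u\le2$ and $|u'|\le C/R$, the claim follows.

Suppose now that $L<R/2$, so that $u=R/L$ near the pair. If the total absolute curvature of the arc were less than $3$, all its tangents would lie within an angle $3/2$ of a fixed direction. This would give $d\ge L\cos(3/2)>L/20$, contrary to the hypothesis. Hence $\int k^2\,ds\ge9/L$, and
\begin{align*}
\Box u&=\frac{\Box R}{L}-\frac{R\,\partial_tL}{L^2}+\frac{2R'L'}{L^2}-\frac{2R(L')^2}{L^3}\\
&\ge-\frac{2C_0}{RL}+\frac{9R}{L^3}-\frac{4(n-1)}{RL}-\frac4{L^2}-\frac{8R}{L^3}
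\ \ge\ \frac{u^3-Cu^2}{R^2}.
\end{align*}
Moreover $|u'|\le1/L+2R/L^2\le3u^2/R$. We conclude by Young's inequality.
\end{proof}

We now fix $\delta=\min\{1,c_0/(4C_1)\}$. To keep the minimizing pairs away from $\partial\Omega$, we take $\eta>0$ and define, where $R>\eta$,
$$\chi=1-\frac\eta R,\qquad \psi=\frac{\chi^2R}{W}.$$

\begin{prop}\label{touch}
There is $\eps_0\in(0,\delta/20]$, depending only on $G$, with the following property. Let $\eps\in(0,\eps_0]$, $\eta>0$ and $Z=d-\eps\psi$. Suppose that at some time $Z$ has a local minimum, equal to zero, at a pair $p\ne q$ with $R>\eta$. Then $\partial_tZ>0$ at this pair.
\end{prop}

\begin{proof}
Constants $C$ depend only on $G$. Let $w=(p-q)/d$, and let $w^\perp$ be a unit vector orthogonal to $w$. We choose the directions $\tau_p,\tau_q$ of the variation so that $\langle w^\perp\,\vert\,\tau_p\rangle\ge0$ and $\langle w^\perp\,\vert\,\tau_q\rangle\ge0$. Since $Z''\ge0$, it suffices to show that $\Box Z>0$.

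From $d=\eps\psi\le\eps R/W$ we get $d\le R$. For each arc with $L_i<R/2$ we have $W\ge\delta R/L_i$, hence $d\le\eps L_i/\delta\le L_i/20$. So~\eqref{boxR} and Lemma~\ref{arc} apply.

\smallskip
\noindent{\em The denominator.} Write $\psi=J(R)/W$, with $J(R)=(R-\eta)^2/R$, and put $\mu=\eta/(R(R-\eta))>0$. Then
$$\frac{J_R}{J}=\frac1R+2\mu,\qquad \frac{J_{RR}}{J}=2\mu^2.$$
Therefore
\begin{align*}
\frac{\Box\psi}{\psi}
&=\Bigl(\frac1R+2\mu\Bigr)\Box R-2\mu^2(R')^2+2\Bigl(\frac1R+2\mu\Bigr)\frac{R'W'}{W}-\frac{2(W')^2}{W^2}-\frac{\Box W}{W}\\
&=\Bigl(\frac1R+2\mu\Bigr)\Box R-2\Bigl(\mu R'-\frac{W'}{W}\Bigr)^2+\frac{2R'W'}{RW}-\frac{\Box W}{W}\\
&\le-\frac{c_0}{R^2}-\frac\delta W\sum_i\Bigl(\Box u_i-\frac{2|u_i'|}{R}\Bigr).
\end{align*}
There are at most two arcs, $W\ge1$ and $2\delta C_1\le c_0/2$. Lemma~\ref{arc} thus gives
$$\frac{\Box\psi}{\psi}\le-\frac{1}{2R^2W}\Bigl(c_0W+\delta\sum_iu_i^3\Bigr).$$
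Since $W^3\le9\bigl(1+\delta\sum_iu_i^3\bigr)$, we obtain, with $c_1=\min\{c_0,1\}/18$,
\begin{equation}\label{boxpsi}
\Box\psi\le-c_1\frac{W^2}{R^2}\,\psi=-c_1\frac{\chi^2W}{R}.
\end{equation}

\smallskip
\noindent{\em The chord.} We have
\begin{align*}
\partial_td&=\langle w\,\vert\,\underline k(p)-\underline k(q)\rangle-\langle w\,\vert\,\nabla\varphi(p)-\nabla\varphi(q)\rangle,\\
d''&=\langle w\,\vert\,\underline k(p)-\underline k(q)\rangle+\frac{\langle w^\perp\,\vert\,\tau_p-\tau_q\rangle^2}{d}.
\end{align*}
The function $\varphi$ is concave on the convex set $\Omega$, so $\langle w\,\vert\,\nabla\varphi(p)-\nabla\varphi(q)\rangle\le0$. Hence
\begin{equation}\label{boxd0}
\Box d\ge-\frac{\langle w^\perp\,\vert\,\tau_p-\tau_q\rangle^2}{d}.
\end{equation}
To estimate this term, we move only one of the two points and denote by $\partial$ the corresponding derivative. We have $0\le J_R=\chi(2-\chi)\le2\chi$ and
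$$|\partial W|\le \frac CR\sum_i(1+u_i^2)\le\frac{CW^2}{R},$$
so that $|\partial\psi|\le C\chi$. By minimality $\partial d=\eps\,\partial\psi$, that is,
$$|\langle w\,\vert\,\tau_p\rangle|\le C\eps\chi,\qquad|\langle w\,\vert\,\tau_q\rangle|\le C\eps\chi.$$
By the choice of the directions, $\langle w^\perp\,\vert\,\tau_p\rangle$ and $\langle w^\perp\,\vert\,\tau_q\rangle$ both lie in $[1-C\eps^2\chi^2,1]$. As $d=\eps\chi^2R/W$, inequality~\eqref{boxd0} yields
\begin{equation}\label{boxd}
\Box d\ge-\frac{C\eps^4\chi^4}{d}=-C\eps^3\,\frac{\chi^2W}{R}.
\end{equation}

Combining~\eqref{boxpsi} and~\eqref{boxd}, we find
$$\Box Z\ge\eps\,(c_1-C\eps^2)\,\frac{\chi^2W}{R},$$
which is positive if $\eps_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ebound}]
Fix $0<\eps<\min\{E(0),\eps_0\}$, $\eta>0$ and $T'<T$. Let $\mathcal K$ be the set of triples $(p,q,t)$ with $t\le T'$, $p\ne q$ in $\Gamma_t$, $R>\eta$ and $d\le\eps\psi$.

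We claim that $\mathcal K$ is compact. On $\mathcal K$ we have $d\le\eps R$, hence $\rho(p),\rho(q)\ge\eta/2$. So $p$ and $q$ lie in a compact subset of $\Omega$, where the flow is smooth and embedded. Consequently there is $r_0>0$ such that, if $d\le r_0$, the two points are joined by an arc of length $L\le2d$. In that case $L\le R/2$ and $W\ge\delta R/(2d)$, whence $\eps\psi\le2\eps d/\delta<d$. This is impossible on $\mathcal K$. Therefore $d>r_0$ and $\psi>r_0/\eps$ on $\mathcal K$. The first inequality keeps the pairs away from the diagonal, and the second keeps them away from $\{R=\eta\}$. This proves the claim.

Since $\eps<E(0)$ and $\psi\le R/W$, the set $\mathcal K$ contains no triple with $t=0$. If it is not empty, take a triple in it with the least possible time $t_1>0$. The function $Z=d-\eps\psi$ is positive before $t_1$. At time $t_1$ it is nonnegative and vanishes at the chosen pair, where consequently $\partial_tZ\le0$. This contradicts Proposition~\ref{touch}.

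Hence $\mathcal K$ is empty. Letting $\eta\to0$ and $T'\to T$, we get $E(t)\ge\eps$ for all $t\in[0,T)$.
\end{proof}

Let $L(p,q)$ be the length of the shortest arc of $\Gamma_t$ joining $p$ and $q$, with $L(p,q)=+\infty$ if there is none. We have $W\le1+2R/L(p,q)$ and $R\ge c_0h(p)/2$, so Lemma~\ref{initial} and Theorem~\ref{Ebound} give the following estimate.

\begin{cor}\label{chord}
Along an admissible flow there is $c_2>0$, depending only on $G$ and $M_0$, such that
$$|p-q|\ge c_2\min\{L(p,q),h(p)\}\qquad\text{for all }p,q\in\Gamma_t\text{ and }t\in[0,T).$$
\end{cor}

\section{Analysis of singularities}\label{sing}

\subsection{The curvature of the profile}

We set $r(p,t)=\min\{h(p),\sqrt{T-t}\,\}$.

\begin{prop}\label{curv}
Along an admissible flow there is a constant $C_2$ such that $|k|\le C_2/r$ on $\Gamma_t$, for every $t\in[0,T)$.
\end{prop}

\begin{proof}
Suppose that $|k|\,r\to+\infty$ along a sequence $(q_j,s_j)$, and put $\eta_j=h(q_j)/2$. Let $(p_j,t_j)$ be a maximum point of
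$$|k|\min\bigl\{h-\eta_j,\sqrt{T-t}\,\bigr\}$$
on the compact portion of the flow where $h\ge\eta_j$ and $t\le s_j$. Call $\lambda_j$ and $r_j$ the values of the two factors at this point. Then $\lambda_jr_j\to+\infty$. In particular $\lambda_j\to+\infty$, so $t_j\ge t_0$ for large $j$, with $t_0$ as in Definition~\ref{adm}. In $B_{r_j/2}(p_j)\times[0,t_j]$ we have $|k|\le2\lambda_j$ and $h\ge r_j/2$.

We rescale the profile parabolically by $\lambda_j$ around $(p_j,t_j)$. The rescaled drift tends to zero locally uniformly, together with all its derivatives. By interior parabolic estimates, a subsequence converges locally smoothly to a curve shortening flow $\sigma_t$, $t\le0$, with $|k|\le2$, and with $|k|=1$ at the origin at time zero. The rescaled function $h$ tends to infinity locally uniformly. Corollary~\ref{chord} then shows that each $\sigma_t$ is a single complete embedded curve, whose chords are at least $c_2$ times as long as the shortest corresponding arcs.

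Suppose that some $\sigma_t$ is closed. Then, for large $j$ and at some time $t_j'\le t_j$, the profile has a closed component inside the disk $B_{a_j}(p_j)$, where $a_j=C/\lambda_j$. On this disk $|\nabla\varphi|\le1/(2a_j)$ for large $j$. By the maximum principle, the component stays inside the concentric disk of radius $(a_j^2-(t-t_j'))^{1/2}$. The flow is smooth in $\Omega$ up to time $T$, so $T-t_j\le a_j^2$. This gives $\lambda_jr_j\le C$, a contradiction.

Hence all the curves $\sigma_t$ are noncompact. By Lemma~\ref{ancient} they are lines, which contradicts $|k|=1$ at the origin.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
We only use that the flow is admissible.

(1) By invariance we may assume that $x=p\in\Gamma_t$. Write $r=r(p,t)$ and $K=2C_2/r$. Fix $\kappa\in(0,1/2)$ with $\kappa/c_2\le\min\{1/2,1/(2C_2)\}$.

Let $q\in\Gamma_t$ with $|q-p|\le\kappa r$. By Corollary~\ref{chord}, $q$ is joined to $p$ by an arc of length $L\le\kappa r/c_2\le r/2$. On this arc $|k|\le K$, by Proposition~\ref{curv}, and $KL\le1$. Therefore $|q-p|\ge L/2$ and
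$$|\langle q-p\,\vert\,\nu(p)\rangle|\le\frac{KL^2}{2}\le2K|q-p|^2.$$
Set $a=\min\{1/(4K),\kappa r/2\}$, a fixed multiple of $r$. The last inequality shows that $q$ lies in neither of the open disks of radius $a$ centered at $p\pm a\nu(p)$. The points at distance more than $\kappa r$ from $p$, including those of $\partial\Omega$, do not lie in them either. By~\eqref{subm}, the balls of $\R^{n+1}$ with the same centers and radius meet neither $M_t$ nor $S$. Since $h(p)=\dist(p,S)$, this is the first assertion.

(2) We pass to a subsequence along which $T_j\to T_\infty$ and $S^j\to S^\infty$ locally in the Hausdorff sense; the limit set may be empty. Property~\eqref{cover} passes to the limit, so $\HH^n(S^\infty)=0$.

By the first part, at each point $x\in M^j_t\setminus S^j$ there are two tangent balls of radius
$$c\min\bigl\{\dist(x,S^j),\sqrt{T_j-t}\,\bigr\}$$
disjoint from $M^j_t$. On a compact subset of $(\R^{n+1}\setminus S^\infty)\times(-\infty,T_\infty)$ this radius is bounded from below for large $j$. Hence, near each of its points and at a uniform scale, $M^j_t$ is a single graph with bounded second fundamental form. The interior estimates of Ecker and Huisken~\cite{EH} give a subsequence converging locally smoothly, with multiplicity one, to a smooth embedded flow $N_t$.

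It remains to show that no area concentrates on $S^\infty$. Fix $t<T_\infty$ and a ball $B_a$, and let $\eta$ be small compared with $a$ and $\sqrt{T_\infty-t}$. By~\eqref{cover}, the set
$$A_\eta=B_a\cap\{\eta/2<\dist(\cdot,S^j)\le\eta\}$$
is covered by $C(a/\eta)^{n-1}$ balls of radius $\eta$. The normal segments of length $c\eta/4$ issuing from the points of $M^j_t\cap A_\eta$ are pairwise disjoint, and the principal curvatures at these points are at most $2/(c\eta)$ in absolute value. Comparing volumes, we see that $M^j_t\cap A_\eta$ has area at most $C\eta^n$ in each of the balls. Summing over the balls and over the scales $2^{-i}\eta$, we obtain
$$\HH^n\bigl(M^j_t\cap B_a\cap\{\dist(\cdot,S^j)\le\eta\}\bigr)\le Ca^{n-1}\eta$$
for all large $j$. Together with the smooth convergence away from $S^\infty$, this proves the convergence of the area measures.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tangent}]
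By Theorem~\ref{main}, $\Sigma$ has multiplicity one and is smooth and embedded outside $S^\infty$. By a diagonal argument, every tangent cone of $\Sigma$ is a limit of time slices of rescalings with $T_\infty=+\infty$. So these cones have the same two properties, and they carry no area on the corresponding limit of $S$.

The shrinker $\Sigma$ is invariant under the isotropy group of $x_0$. Moreover, for $\xi$ in the Lie algebra of $G$, the isometries
$$z\mapsto\lambda_j\bigl(e^{\xi/\lambda_j}(x_0+z/\lambda_j)-x_0\bigr)$$
preserve the rescaled flows and converge to the translation by $\xi x_0$. Hence $\Sigma$ is invariant under the translations tangent to the orbit of $x_0$.

If $x_0\notin S$, then $S^\infty$ is empty and $\Sigma$ is the product of $\R^{n-1}$ with a properly embedded shrinking curve. By Section~\ref{shr}, this curve is connected and is not a line, so it is a circle.

In the second case, $\Sigma=\Sigma'\times\R^{n-1-m}$, where $\Sigma'\subset\R^{m+2}$ is invariant under the rotations about an axis and is smooth away from that axis. A tangent cone of $\Sigma'$ at a point of the axis is a stationary cone of revolution, so it is generated by rays of a half--plane. Only the ray orthogonal to the axis generates a minimal cone. The tangent cone is therefore a hyperplane of multiplicity one, and $\Sigma'$ is smooth by Allard's theorem~\cite{Al}. By Section~\ref{shr}, $\Sigma'$ is connected and is not a hyperplane, so it is a sphere, a cylinder or a doughnut.

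In the third case, $\Sigma$ is $G$--invariant and $S^\infty=S$. Its tangent cones at the points of $S\setminus\{0\}$ have the symmetries just considered, so $\Sigma$ is smooth at these points. A tangent cone at the origin is stationary and $G$--invariant, so it is $\mathbf C$.
\end{proof}

\begin{rem}
Theorem~\ref{main} has been proved for every admissible flow, with $M_t\setminus S$ in place of $M_t$. It therefore applies also to any invariant continuation of the flow through singularities located on $S$, for as long as the continuation is smooth and embedded outside $S$. We do not construct such continuations here.
\end{rem}

\section{Singularity formation in explicit cases}\label{cases}

\subsection{Hypersurfaces of revolution}

Let $g=1$. Proposition~\ref{tangent} then lists all the tangent flows at the first singular time of an arbitrary closed embedded hypersurface of revolution. Away from the axis the only model is $\SS^1\times\R^{n-1}$. On the axis the models are the sphere $\SS^n$, the neck $\SS^{n-1}\times\R$ and the embedded doughnuts.

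Theorem~\ref{main} also restricts the blow--ups at smaller scales. A catenoid with $n\ge2$, or a grim reaper times $\R^{n-1}$, has a hyperplane or a half--hyperplane of multiplicity two as a blow--down. A blow--down of a limit flow is again a limit flow, so neither of them can occur.

\subsection{Flows with bounded mean curvature}

The phase plane analysis in the next lemma is classical; see for instance~\cite{HL,Ale}.

\begin{lemma}\label{spiral}
Suppose that $n^2<4g(n-1)$. Let $\sigma\subset\Omega$ be a maximal curve generating a minimal hypersurface, different from the ray $\{\th=\th_*\}$. Then $\sigma$ crosses this ray transversally infinitely many times.
\end{lemma}

\begin{proof}
In the coordinates $(z,\th)$, with $z=\log|x|$, the curve is a geodesic for the length element $e^{nz}\,\widehat v(\th)\sqrt{dz^2+d\th^2}$. Parametrizing it by the Euclidean arclength of these coordinates, we get
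$$\dot z=\cos\beta,\qquad\dot\th=\sin\beta,\qquad\dot\beta=-n\sin\beta+b(\th)\cos\beta,$$
and consequently
$$(\widehat v\cos\beta)^{\displaystyle\cdot}=n\,\widehat v\sin^2\beta\ge0.$$
The third equation shows that $\cos\beta$ does not vanish identically. We orient the curve so that $\cos\beta>0$ at some point. From that point on, $\widehat v\cos\beta$ is bounded from below by a positive constant, so $(\th,\beta)$ stays in a compact subset of $(0,\pi/g)\times(-\pi/2,\pi/2)$. By LaSalle's invariance principle, $(\th,\beta)$ converges to the equilibrium $(\th_*,0)$, and it is not identically equal to it.

By~\eqref{bprime}, the eigenvalues of the linearization at the equilibrium solve $\lambda^2+n\lambda+g(n-1)=0$. They are not real, so the equilibrium is a focus and $\th-\th_*$ has infinitely many simple zeros.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{meancurv}]
Suppose that $|H|\le C$ on $[0,T)$. Then every tangent flow is minimal. None of the shrinkers in the first two cases of Proposition~\ref{tangent} is minimal, so $g\ge2$ and the origin is a singular point. This settles the case $g=1$. In the remaining case $3\le n\le6$, and $n^2<8(n-1)\le4g(n-1)$.

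For $t<T$ the origin does not lie on $M_t$. Otherwise the unit normal there would be fixed by the connected group $G$, which has no fixed point on $\SS^n$ when $g\ge2$. Since the speed is bounded and the flow reaches the origin at time $T$,
$$0<\dist(0,M_t)\le C(T-t).$$
Choose $t_j\to T$ with $t_j<T$, and apply Theorem~\ref{main} with $x_j=0$ and $\lambda_j=1/\dist(0,M_{t_j})$. Then $T_\infty=+\infty$ and $S^\infty=S$. The limit $N_0$ is $G$--invariant and minimal, and it does not meet the open unit ball.

The hypersurfaces $M^j_0$ meet the unit sphere and their mean curvature tends to zero. By the monotonicity formula for the area, their area in $B_2$ is bounded from below. As the area measures converge, $N_0$ is not empty. A component of its profile is then a curve as in Lemma~\ref{spiral}; it differs from the ray $\{\th=\th_*\}$ because it avoids the unit disk. By the lemma and the smooth convergence, the number of intersections of $\Gamma_{t_j}$ with this ray tends to infinity.

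On the other hand, the ray is a static solution of~\eqref{flow}. The curves $\Gamma_t$ avoid a neighborhood of the origin on every compact interval of $[0,T)$. So none of their components lies in the ray, and on such an interval their intersections with it stay in a compact subset of $\Omega$. By the Sturm theorem of Angenent~\cite{Ang1,Ang2}, the number of these intersections is finite and nonincreasing for $t>0$. This is a contradiction.
\end{proof}

\begin{rem}
The proof applies whenever $n^2<4g(n-1)$, which is the condition for the cone $\mathbf C$ to be unstable. For $SO(4)\times SO(4)$, where $n=7$, the condition fails, and so does the conclusion~\cite{St,Liu}.
\end{rem}

\end{document}
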